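\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}

\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Linearity and Zariski connectedness]{Linearity of isometric actions and Zariski connectedness in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isometric action of a compact Lie group on a positively curved $n$-sphere is topologically linear if its fixed point set has dimension at least $3n/4$. Some hypothesis is needed, at least on exotic spheres: Ouyang's positively curved metric on the Gromoll--Meyer sphere has isometric involutions which are not topologically linear. One of them gives a positively curved manifold which is homotopy equivalent, but not homeomorphic, to $\R P^7$. Our main tool, Morse theory on a stratified path space, also settles the Zariski type connectedness conjecture of Fang and Mendon\c ca.
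\end{abstract}

\maketitle

\section{\bf Introduction}

In \cite{FM} Fang and Mendon\c ca showed that the group of a totally geodesic knot in a positively curved sphere of dimension at least $5$ is infinite cyclic, in contrast with Reznikov's knotted geodesics in dimension $3$ \cite{Re}. Their motivation was a Riemannian version of the Smith conjecture, which they saw as the first case of the following statement.

\begin{conjecture}[\cite{FM}]\label{c:lin}
Every isometric action of a compact Lie group on a positively curved sphere is topologically conjugate to a linear action.
\end{conjecture}

Finite group actions on $S^3$ are linear by geometrization \cite{BLP,DL}. In higher dimensions there are many nonlinear smooth actions, even of cyclic groups with a fixed point set of codimension $2$ \cite{Gi,Go}. In positive curvature, linearity is known for several classes of groups which are large compared with the dimension \cite{GS,GW}, for reflection groups \cite{FG}, and, by the Ricci flow, for strictly $1/4$-pinched metrics \cite{BS}.

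The second conjecture in \cite{FM} comes from algebraic geometry. Wilking's theorem \cite{Wi} and the connectedness principle of \cite{FMR} are Riemannian analogs of theorems of Lefschetz type for projective varieties. The analog of Zariski's theorem on complements (cf. \cite{HL}) was missing.

\begin{conjecture}[\cite{FM}]\label{c:zar}
Let $N^n$ and $H^h$ be transverse closed totally geodesic submanifolds of a closed positively curved manifold $M^m$. Then the inclusion $N-H\to M-H$ is $(2n-m+1)$-connected.
\end{conjecture}

Here a map is {\it $r$-connected} if it induces bijections on $\pi_i$ for $i<r$ and a surjection on $\pi_r$, for all base points. Surjectivity on $\pi_1$ is proved in \cite{FM} for $m\ge5$.

Throughout, positive curvature means positive sectional curvature, and closed submanifolds are embedded. A {\it sphere} is a smooth manifold homeomorphic to $S^n$. Our first result proves Conjecture \ref{c:lin} when the fixed point set is large, with no assumption on the group.

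\begin{theorem}\label{t:lin}
Let a compact Lie group $G$ act isometrically on a positively curved sphere $M^n$. If the fixed point set $M^G$ has a component of dimension at least $3n/4$, then the action is topologically conjugate to a linear action.
\end{theorem}

For cyclic groups and codimension $2$ this contains the Riemannian Smith conjecture \cite[Problem 2]{FM} in dimensions $n\ge8$. The examples of \cite{Gi,Go} show that the curvature assumption cannot be dropped.

Positively curved exotic spheres were constructed recently \cite{Ou,GFL,HLY}. This does not by itself contradict Conjecture \ref{c:lin}, which asks only for a homeomorphism. Nevertheless the conjecture fails on one of them.

\begin{theorem}\label{t:ex}
The Gromoll--Meyer sphere $\Sigma^7$ has a metric of positive curvature with isometric involutions $\tau$ and $\sigma$ such that:

(1.4.1) the fixed point set of $\tau$ is the lens space $L(3,1)$;

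(1.4.2) $\sigma$ is free, and $\Sigma^7/\sigma$ is homotopy equivalent, but not homeomorphic, to $\R P^7$.

\noindent In particular neither involution is topologically conjugate to a linear one.
\end{theorem}

Thus a positively curved manifold covered by a sphere need not be homeomorphic to a spherical space form. We stress that the metric in Theorem \ref{t:ex} is Ouyang's \cite{Ou}, and we prove no new curvature estimate for it. The involutions belong to the action studied in \cite{GrM,DP}, and $\sigma$ is the involution of Hirsch and Milnor \cite{HM}. What we add is the observation that they preserve Ouyang's metric, together with direct proofs of (1.4.1) and (1.4.2). We do not know a counterexample on a sphere with the standard smooth structure, nor the best constant in Theorem \ref{t:lin}.

Our last theorem settles Conjecture \ref{c:zar}.

\begin{theorem}\label{t:zar}
Let $N^n$ and $H^h$ be transverse closed totally geodesic submanifolds of a closed positively curved manifold $M^m$, with $h<m$. Then the inclusion $N-H\to M-H$ is $\min\{2n-m+1,\,n-1\}$-connected. Consequently:

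(1.5.1) Conjecture \ref{c:zar} holds whenever $n\le m-2$.

\noindent For hypersurfaces the bound $n-1$ cannot be improved:

(1.5.2) for every $m\ge2$, Conjecture \ref{c:zar} fails for some example with $n=m-1$ and $H$ a simple closed geodesic.
\end{theorem}

For instance, knotted geodesics such as those of \cite{Re} never arise as intersections in dimension $5$.

\begin{corollary}\label{c:five}
Let $N$ and $H$ be transverse closed totally geodesic $3$-manifolds in a positively curved $S^5$. Then $N$ is a $3$-sphere and $N\cap H$ is an unknotted circle in $N$.
\end{corollary}

\noindent {\bf Remark 1.7}: Suppose only that $M$ has positive $l$-Ricci curvature, and that $N$ and $H$ are transverse with asymptotic indices $\nu_N$ and $\nu_H$ in the sense of \cite{FMR}. Then $N-H\to M-H$ is $r$-connected for
$$r=\min\{2\nu_N-m-l+2,\ \nu_N+\nu_H-h-l\}.$$

\vskip2mm

Theorems \ref{t:lin} and \ref{t:zar} rest on one idea. To study a noncompact subset $X\subset M$, we consider paths which start in $X$, end on a totally geodesic submanifold, and are otherwise free to leave $X$. The obstructions to shortening such paths are geodesics joining two totally geodesic submanifolds, and these have large index. This combines the path space method of \cite{Wi,FMR} with the stratified Morse theory of Goresky and MacPherson \cite{GM}, who used it to prove Zariski type theorems for complex varieties. The passage from connectivity to linearity follows the ideas of Connell, Montgomery and Yang \cite{CMY}, Illman \cite{Il}, and Browder and Quinn \cite{BQ}.

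\section{\bf Two key lemmas}

Let $M^m$ be a closed positively curved manifold and $F^k\subset M$ a closed totally geodesic submanifold. Let $P$ be the space of $H^1$-paths $\g:[0,1]\to M$ with $\g(1)\in F$, and put
$$E(\g)=\int_0^1|\g'|^2dt,\qquad \ev(\g)=\g(0).$$
For $X\subset M$ we write $P_X=\ev^{-1}(X)$ and $P_X^a=P_X\cap\{E\le a\}$.

Fix a Whitney stratification of $M$ with finitely many strata, which is semialgebraic in suitable smooth local charts. We call it {\it $s$-ruled} if every $x\in M$ lies on a totally geodesic submanifold $\Lambda$ of dimension at least $s$ with the following property: $T_x\Lambda$ is spanned by the values of vector fields on $M$ whose flows preserve $\Lambda$ and all the strata.

A number $\e>0$ is {\it admissible} if it is smaller than the normal injectivity radius of $F$, and no geodesic which leaves $F$ orthogonally and has length in $(0,\e]$ ends orthogonally to a stratum. We denote by $T$ the closed $\e$-tubular neighborhood of $F$.

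\begin{lemma}\label{l:morse}
Let $X$ be a locally closed union of strata and let $\e$ be admissible. Then $\ev:P_X^{\e^2}\to X\cap T$ is a homotopy equivalence. Moreover:

(2.1.1) if the stratification is $s$-ruled, the pair $(P_X,P_X^{\e^2})$ is $(s+k-m)$-connected;

(2.1.2) if the strata are a closed totally geodesic submanifold $H^h$ and its complement, and $X=M-H$, then the pair $(P_X,P_X^{\e^2})$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
A path $\g\in P_X^{\e^2}$ stays in $T$. For $u\in[0,1]$, keep $\g$ on $[0,u]$ and replace it on $[u,1]$ by the normal segment from $\g(u)$ to $F$. This neither moves $\g(0)$ nor increases the energy. It deforms $P_X^{\e^2}$ onto the space of normal segments starting in $X\cap T$, which proves the first assertion.

A compact family of paths has bounded energy, so we may work below a fixed level $a$. As in \cite[\S16]{Mi1}, we replace $P$ by the finite dimensional manifold $\Omega$ of broken geodesics in $P$ of energy less than $a+1$, with breaks at fixed, closely spaced times. The retraction onto $\Omega$ fixes the end points and does not increase the energy. The sublevel sets of $E$ below $a+1$ are compact in $\Omega$. Since $\ev:\Omega\to M$ is a submersion, the stratification pulls back to a Whitney stratification of $\Omega$. We call a point {\it critical} for a function if it is critical for the restriction of the function to its stratum.

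By the first variation formula, a critical point $\g$ of $E$ is a geodesic which is orthogonal to $F$ at $\g(1)$ and to the stratum of $x=\g(0)$ at $x$. In particular $\e^2$ is not a critical value.

Assume that the stratification is $s$-ruled and that the critical point $\g$ is not constant. Take $\Lambda$ as in the definition; near $x$ it lies in the stratum of $x$. Both $T_x\Lambda$ and $T_{\g(1)}F$ are orthogonal to $\g'$. Hence the parallel fields along $\g$ which are tangent to $\Lambda$ at $0$ and to $F$ at $1$ form a space of dimension at least
$$\la_0=s+k-(m-1).$$
As $\Lambda$ and $F$ are totally geodesic, the second variation of such a field $V\ne0$ has no boundary terms, and is a positive multiple of
$$-\int_0^1\langle R(V,\g')\g',V\rangle\,dt<0.$$
Replacing $V$ by the broken Jacobi field with the same values at the nodes does not increase the second variation. So $\g$ has index at least $\la_0$ in $\ev^{-1}(\Lambda)$.

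We need this estimate to survive a perturbation, which may create critical points on larger strata near $\g$. Composing the flows in the definition, we get coordinates $(u,z)$ around $x$ in which $\Lambda=\{z=0\}$ and all strata are invariant under translations in $u$. Adding coordinates $b$ for the other nodes, we get a chart $(u,z,b)$ of $\Omega$ in which all strata are invariant under translations in $(u,b)$. By the index estimate, there is a linear space $L$ of $(u,b)$-directions, of dimension at least $\la_0$, on which the second derivative of $E$ at $\g$ is negative definite. This remains true in a neighborhood of $\g$, and for every function $f$ which is $C^2$-close to $E$. Therefore every critical point of $f$ in this neighborhood has index at least $\la_0$ on its own stratum.

By Whitney's condition (a), the critical set of $E$ is closed, and on a compact set the critical points of a $C^1$-close function lie near it. Stratified Morse functions are dense \cite[Part I, Chapter 2]{GM}. So we may replace $E$ by a $C^2$-close function $f$ which agrees with $E$ near $\{E\le\e^2\}$, which is a stratified Morse function on $\{\e^2\le f\le a\}$, and whose critical points there all have index at least $\la_0$.

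We now apply the main theorem of stratified Morse theory, in its version for nonproper functions \cite[Part I, Chapters 3 and 10]{GM}, to the open dense union of strata $\ev^{-1}(X)$ in $\ev^{-1}(\bar X)$. The sublevel sets of $f$ in $\ev^{-1}(X)$ change only at the critical values of $f$ on $\ev^{-1}(\bar X)$. At a critical point of index $\la$ they change, up to homotopy, by attaching the pair
$$(D^\la,\p D^\la)\times(J,J_-),$$
where $(J,J_-)$ is the normal Morse data. This pair is $(\la-1)$-connected, whatever $(J,J_-)$ is. This proves (2.1.1).

In (2.1.2) the stratification is $h$-ruled. On the smooth manifold $\Omega$ the differential of $E$ vanishes only at constant paths. So all critical points of $f$ above the level $\e^2$ lie over $H$, and at each of them $df$ is nonzero on the normal slice, which is a disc $D^{m-h}$. The normal Morse data is therefore the punctured disc relative to a cap, which is homotopy equivalent to $(S^{m-h-1},\mathrm{pt})$. Each critical point thus contributes one cell, of dimension
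$$\la+m-h-1\ \ge\ (h+k-m+1)+(m-h-1)=k.$$
This proves (2.1.2).
\end{proof}

The second lemma is a form of the invertibility of isovariant $h$-cobordisms (cf. \cite{BQ}), and involves no curvature. Let $G$ be a compact Lie group. A {\it $G$-cobordism} $(Y;A,A')$ is a compact smooth $G$-manifold whose boundary is the disjoint union of the invariant submanifolds $A$ and $A'$. The {\it strata} of $Y/G$ are the components of the sets $Y_{(K)}/G$, where $Y_{(K)}$ consists of the points with isotropy group conjugate to $K$. The {\it ends} of a stratum are its intersections with $A/G$ and $A'/G$.

We call $Y$ {\it good} if every stratum $Z$ of $Y/G$ has dimension $z\ge6$, and the inclusions of both ends into $Z$ are $\lfloor z/2\rfloor$-connected. We call $Y$ an {\it isovariant $h$-cobordism} if all these inclusions are homotopy equivalences.

\begin{lemma}\label{l:cob}
If $(Y;A,A')$ is good, then $Y\cup(A'\times[0,\infty))$ is equivariantly diffeomorphic to $A\times[0,\infty)$, relative to $A$.
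\end{lemma}

\begin{proof}
We first find an isovariant $h$-cobordism $Y'$, starting at $A'$, such that $Y\cup Y'\cong A\times[0,1]$ relative to $A$. Order the strata of $Y/G$ so that the union of the first $j$ is closed for each $j$, and let $Y_j\subset Y$ be its preimage. Attaching an isovariant $h$-cobordism to the upper boundary keeps $Y$ good and does not change the set of strata. We show by induction on $j$ that, after such attachments, there is an invariant vector field $\xi$ on $Y$ with the following properties: it points inwards along the lower boundary, it points outwards along the upper boundary, and all its trajectories in $Y_j$ run from the lower boundary to the upper one. For the last $j$ this gives the product structure.

Assume that $\xi$ has been found for $j$, and let $Z$ be the next stratum. The field $\xi$ induces a vector field on $Z$. The trajectories starting near $Y_j\cap A$ also run from bottom to top, and they fill a neighborhood of $Y_j$. The lower end of $Z$, being a stratum of the orbit space of a closed $G$-manifold, is the interior of a compact manifold. Choose in it a compact submanifold $Z_0$ whose complement is an open collar, so large that all trajectories starting in the closure of this collar run from bottom to top.

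Removing from $Z$ the trajectories which start outside $Z_0$, we get a compact cobordism $(Z^c;Z_0,Z_1)$ which is a product along its side boundary. It is a deformation retract of $Z$, compatibly with the ends. Hence the pairs $(Z^c,Z_0)$ and $(Z^c,Z_1)$ are $\lfloor z/2\rfloor$-connected, and the three spaces have the same fundamental group $\pi$. The groups $H_i(Z^c,Z_0;\Z\pi)$ vanish for $i\le\lfloor z/2\rfloor$. By Poincar\'e--Lefschetz duality they are isomorphic to $H^{z-i}(Z^c,Z_1;\Z\pi)$, with coefficients twisted by the orientation character, so they vanish for all other $i$ as well. The same holds with $Z_0$ and $Z_1$ exchanged. Thus $Z^c$ is an $h$-cobordism. Since $z\ge6$, there is an $h$-cobordism $C$ starting at $Z_1$, a product along its side boundary, such that $Z^c\cup C$ is a product relative to the side boundary \cite[\S\S10--11]{Mi2}.

Let $\mathcal D\subset A'$ be a small invariant normal disc bundle of the preimage of $Z_1$. It is an equivariant fibre bundle over $Z_1$. Pull it back by a retraction $C\to Z_1$ to a bundle $\mathcal D_C$ over $C$, attach $\mathcal D_C$ to $A'\times[0,1]$ along $\mathcal D\times\{1\}$, and round the corners. The result is an isovariant $h$-cobordism. Indeed, $\mathcal D_C$ deformation retracts, preserving isotropy groups, both onto $\mathcal D$ and onto the union of its sphere bundle with its part over the upper end of $C$. This cobordism is a product near the first $j$ strata. Attach it to $Y$.

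The effect on the stratum $Z$ is to insert $C$ above $Z^c$. So the new stratum carries a vector field whose trajectories all run from bottom to top, and which agrees with the old field, continued by the product field, outside a compact set. Lift it to an invariant field on the preimage of the stratum. Extend it by an invariant partition of unity, keeping the old field near $Y_j$. This completes the induction.

The cobordism $Y'$ is itself good, so there is $Y''$ with $Y'\cup Y''\cong A'\times[0,1]$. Identifying the upper boundary of $Y'$ with $A$, we get $Y''\cong Y\cup Y'\cup Y''\cong Y$ relative to $A$. Hence $Y'\cup Y$ is also a product, and
\begin{align*}
Y\cup(A'\times[0,\infty))&\cong Y\cup(Y'\cup Y)\cup(Y'\cup Y)\cup\cdots\\
&=(Y\cup Y')\cup(Y\cup Y')\cup\cdots\cong A\times[0,\infty).\qedhere
\end{align*}
\end{proof}

\section{\bf Proofs of Theorems 1.3 and 1.5}

We use the following two results.

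\begin{theorem}[Frankel \cite{Fr}]\label{t:fr}
In a closed positively curved manifold $M^m$, two closed totally geodesic submanifolds whose dimensions add up to at least $m$ intersect.
\end{theorem}

\begin{theorem}[Wilking \cite{Wi}]\label{t:wi}
If $F^k$ is a closed totally geodesic submanifold of a closed positively curved manifold $M^m$, then the inclusion $F\to M$ is $(2k-m+1)$-connected.
\end{theorem}

\begin{lemma}\label{l:tube}
In the situation of Lemma \ref{l:morse}, the inclusion $X\cap T\to X$ is $\min\{2k-m+1,\,s+k-m\}$-connected in case (2.1.1), and $\min\{2k-m+1,\,k-1\}$-connected in case (2.1.2).
\end{lemma}

\begin{proof}
The map $\ev:P\to M$ is a fibration whose fibre is the homotopy fibre of $F\to M$. This fibre is $(2k-m)$-connected by Theorem \ref{t:wi}. Hence the restriction $\ev:P_X\to X$ is $(2k-m+1)$-connected. By Lemma \ref{l:morse}, the inclusion $X\cap T\to X$ is equivalent to the composition $P_X^{\e^2}\to P_X\to X$, and the first map has the connectivity given there.
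\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zar}]
Take $F=N$, the strata $H$ and $M-H$, and $X=M-H$. Every small $\e$ is admissible. Otherwise a limit of short segments would give a unit vector at a point of $N\cap H$ orthogonal to both $N$ and $H$. By transversality, $N-H\to T-H$ is a homotopy equivalence for small $\e$. Lemma \ref{l:tube} now gives the stated connectivity. If $n\le m-2$, then $2n-m+1\le n-1$, which proves (1.5.1).

For (1.5.2), give $S^m$ a positively curved metric $dr^2+\varphi(r)^2g_{S^{m-1}}$, where $\varphi$ is even, concave, and equal to $2\cos r$ near $r=0$. The hypersurface $N=\{r=0\}$ is totally geodesic. So is the surface lying over a great circle of $S^{m-1}$, whose metric near $r=0$ is $dr^2+\cos^2r\,d(2\theta)^2$. For small $\delta>0$ the curve $H$ given by $\tan r=\delta\sin2\theta$ is a simple closed geodesic, and it crosses $N$ transversely in four points. By Alexander duality,
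$$\tilde H_{m-2}(N-H)\cong\Z^3,\qquad \tilde H_{m-2}(S^m-H)\cong\Z.$$
Hence the inclusion is not $(m-1)$-connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:five}]
By \cite[Theorem 1.2]{FM}, $N$ is a $3$-sphere and $\pi_1(S^5-H)\cong\Z$. By Theorem \ref{t:zar}, the map $N-H\to S^5-H$ is $2$-connected. So the link $N\cap H\subset N$ has infinite cyclic group, and is therefore an unknot.
\end{proof}

\begin{proof}[Proof of Remark 1.7]
Only two estimates change. First, a geodesic orthogonal to $H$ and $N$ carries a space of parallel fields, of dimension at least $\nu_N+\nu_H-m+1$, for which the boundary terms of the second variation vanish. On this space the index form has at most $l-1$ nonnegative eigenvalues. So the cells in the proof of (2.1.2) have dimension at least $\nu_N+\nu_H-h-l+1$. Second, $N\to M$ is $(2\nu_N-m-l+2)$-connected by \cite{FMR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
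Let $F$ be a component of $M^G$ of dimension $k\ge3n/4$. We may assume $k<n$. If $n\le7$, then $k=n-1$ and $G$ acts through a reflection in $F$. The two sides of $F$ are positively curved with totally geodesic boundary, so they are discs by the soul theorem \cite{CG}. Hence the action is topologically linear. From now on $n\ge8$, so that $k\ge6$. Put
$$r=2k-n\ge n/2.$$

\vskip1mm
\noindent{\it Step 1. For every closed subgroup $K\subset G$ the set $M^K$ is connected.}

If $g\in K$ has prime power order, then $M^g$ is a mod $p$ homology sphere by Smith theory \cite[Chapter III]{Br}. It contains $F$, so it is connected. Suppose that $M^{K_1}$ and $M^{K_2}$ are connected, for subgroups $K_1,K_2\subset G$. Both contain $F$, so every component of $M^{K_1}\cap M^{K_2}$ is totally geodesic of dimension at least $2k-n$. Since $(2k-n)+k\ge n$, such a component meets $F$ by Theorem \ref{t:fr}. Hence $M^{K_1}\cap M^{K_2}$ is connected.

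It follows that every finite intersection of sets $M^g$, with $g\in K$ of prime power order, is a connected submanifold. These elements generate a dense subgroup of $K$, so a finite intersection of least dimension equals $M^K$. This proves Step 1.

In particular $M^G=F$. By Theorem \ref{t:wi}, $F$ is $r$-connected, and $r\ge k/2$. So $F$ is a homotopy sphere.

\vskip1mm
\noindent{\it Step 2. Let $p\in F$, let $B$ be a small closed ball centered at $p$, and let $X=M_{(K)}$ with $K\ne G$. Then $X\cap B\to X$ is $r$-connected.}

The stratification of $M$ by orbit types is a Whitney stratification, and it is locally semialgebraic by the slice theorem (cf. \cite{Bi}). It is $k$-ruled. Indeed, for $x\in M$ take $\Lambda=M^{G_x}$, which has dimension at least $k$ by Step 1. Every vector in $T_x\Lambda=(T_xM)^{G_x}$ extends to a $G$-invariant vector field, and the flow of such a field preserves isotropy groups. Every small $\e$ is admissible, because the isotropy group is constant along a short normal segment of $F$, away from its foot point. By Lemma \ref{l:tube} with $s=k$, the map $X\cap T\to X$ is $r$-connected.

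The normal bundle of $F$ is a $G$-vector bundle over a trivial $G$-space. So $X\cap T\to F$ is a fibre bundle, and for $B\subset T$ the inclusion $X\cap B\to X\cap T$ is equivalent to the inclusion of a fibre. Since $F$ is a homotopy $k$-sphere, this inclusion is $(k-1)$-connected. As $k-1\ge r$, Step 2 follows.

\vskip1mm
\noindent{\it Step 3. Conclusion.}

Take two points $p,p'\in F$ and disjoint small closed balls $B,B'$ centered at them. Let $Y$ be the complement of their interiors. We claim that $(Y;\p B,\p B')$ is good.

The stratum $Y^G$ is a homotopy $k$-sphere minus two open discs, hence an $h$-cobordism of dimension $k\ge6$. Let $X=M_{(K)}$ with $K\ne G$. Pushing radially away from $p$ and $p'$ retracts $X$ onto $X\cap Y$, and $X\cap B$ onto $X\cap\p B$. By Step 2, the map $X\cap\p B\to X\cap Y$ is $r$-connected, and likewise for $B'$. Since $X\to X/G$ is a fibre bundle, the same holds after dividing by $G$. In particular every component of $(X\cap Y)/G$ meets $\p B/G$. The linear model $T_pM$ then shows that its dimension $z$ satisfies $k\le z\le n$. Hence $z\ge6$ and $r\ge z/2$, which proves the claim.

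By Lemma \ref{l:cob} there are equivariant diffeomorphisms
$$M-\{p'\}\ \cong\ B\cup Y\cup(\p B'\times[0,\infty))\ \cong\ B\cup(\p B\times[0,\infty))\ \cong\ T_pM.$$
Passing to one point compactifications, we get an equivariant homeomorphism from $M$ to the unit sphere of $T_pM\oplus\R$.
\end{proof}

\section{\bf Proof of Theorem 1.4}

Write the elements of $Sp(2)$ as pairs $(x,y)$ of orthonormal columns in $\HH^2$. The unit quaternions act freely by
$$q\star(x,y)=(qx\bar q,\ qy).$$
The quotient is the Gromoll--Meyer sphere $\Sigma$, which is homeomorphic to $S^7$ \cite{GrM}. We write $[x,y]$ for its points.

\begin{theorem}[Ouyang {\cite[Theorem 1.1]{Ou}}]\label{t:ou}
There is a Riemannian metric on $Sp(2)$, invariant under $\star$ and under all right translations, whose quotient metric on $\Sigma$ has positive sectional curvature.
\end{theorem}

For a unit quaternion $p$, right translation by $\operatorname{diag}(\pm1,\bar p)$ commutes with $\star$. So the maps $[x,y]\mapsto[\pm x,y\bar p]$ are isometries of this metric. Since $[x,-y]=[x,y]$, they define an action of $\Z_2\times SO(3)$. We set
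$$\tau[x,y]=[-x,yi],\qquad \sigma[x,y]=[-x,y].$$
Both are isometric involutions.

\begin{proof}[Proof of (1.4.1)]
The point $[x,y]$ is fixed by $\tau$ if and only if $qx\bar q=-x$ and $qy=yi$ for some unit quaternion $q$. The second equation determines $q$ and shows that it is conjugate to $i$. Changing the representative, we may assume $q=i$. The representative is then unique up to the $\star$-action of the unit complex numbers.

For $q=i$ the equations say that $y\in\C^2$ and $x=x'j$ with $x'\in\C^2$. The columns $x,y$ are orthonormal exactly when $(x',y)\in U(2)$. A unit complex number $\zeta$ acts by $(x',y)\mapsto(\zeta^2x',\zeta y)$, which multiplies the determinant by $\zeta^3$. So the fixed point set is the quotient of $SU(2)$ by right multiplication by the matrices $\operatorname{diag}(\zeta^2,\zeta)$ with $\zeta^3=1$. This is $L(3,1)$. The fixed point set of a linear action is a sphere or empty, so $\tau$ is not topologically linear.
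\end{proof}

For (1.4.2) we use the splitting invariant along $\R P^2$, which is classical in the surgery theory of fake projective spaces \cite{Lo}. We describe it through Pin structures.

Let $Q$ be a smooth closed $7$-manifold homotopy equivalent to $\R P^7$, and let $\la$ be its nontrivial line bundle. Both $TQ$ and $4\la$ are spin; fix orientations and spin structures on them. If a section of $5\la$ is transverse to zero, its zero set is a surface $S$ with $TS\oplus5\la\cong TQ|_S$. This gives a spin structure on $TS\oplus\la=TS\oplus\det TS$, that is, a $\mathrm{Pin}^-$ structure on $S$. Recall from \cite{KT} that the $\mathrm{Pin}^-$ bordism group of surfaces is $\Z_8$, and that the two structures on $\R P^2$ represent $\pm1$.

\begin{lemma}\label{l:pin}
If $Q$ is homeomorphic to $\R P^7$, then $[S]=\pm1$ in $\Z_8$.
\end{lemma}

\begin{proof}
Transport a linear section of $5\la$ from $\R P^7$ to $Q$. It is topologically transverse to zero, with zero set $\R P^2$. Join it to the given section by a homotopy. By topological transversality \cite[Essay III, \S1]{KS}, applied on the $8$-manifold $Q\times[0,1]$ relative to its boundary, we may assume that the zero set of the homotopy is a $3$-manifold with normal microbundle $5\la$. Three-manifolds are smoothable. Since $TOP/O$ is $2$-connected, spin structures on a stable vector bundle are the same as those on its underlying microbundle. So this $3$-manifold is a $\mathrm{Pin}^-$ bordism from $S$ to $\R P^2$.
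\end{proof}

\begin{proof}[Proof of (1.4.2)]
If $qy=y$ then $q=1$, so $\sigma$ is free. As for any free involution of a homotopy sphere, the quotient $Q=\Sigma/\sigma$ is homotopy equivalent to $\R P^7$. Sections of $5\la$ correspond to maps $\Sigma\to\R^5$ which change sign under $\sigma$.

Let $I$ be a new imaginary unit, commuting with $\HH$, and put
$$z(x,y)=(\bar y_1+I\bar y_2)(x_1+Ix_2)(y_1+Iy_2)=z_0+Iz_1,\qquad z_0,z_1\in\HH.$$
The function $z$ is $\star$-invariant and odd in $x$. So
$$\Phi[x,y]=(\re x_1,\ \re x_2,\ \im z_0)\in\R^2\oplus\im\HH$$
defines a section of $5\la$.

Let $\rho_t$ be the diffeomorphism of $\Sigma$ induced by left multiplication by the real rotation matrix of angle $t$. It commutes with $\sigma$, rotates the vector $(\re x_1,\re x_2)$, and multiplies $z$ by $e^{3It}$. (It need not be an isometry.) Replacing $y$ by $y\bar p$ conjugates $z$ by $p$.

The map $(\re x_1,\re x_2)$ is transverse to zero. By the singular value decomposition, every point of its zero set has the form $\rho_t[x,y\bar p]$ with
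$$x=(i\cos u,\ j\sin u),\qquad y=(j\sin u,\ i\cos u),\qquad 0\le u\le\pi/4.$$
For imaginary quaternions $a,b$ one has $\bar aba=2(a\cdot b)a-(a\cdot a)b$, and this identity extends $I$-linearly. We apply it to $a=y_1+Iy_2$ and $b=x_1+Ix_2$, for which $a\cdot b=I$ and $a\cdot a=\sin^2u-\cos^2u$. It gives
$$z(x,y)=-\cos u\,(1+2\sin^2u)\,i+I\sin u\,(1+2\cos^2u)\,j.$$
Hence the value of $z_0$ at $\rho_t[x,y\bar p]$ is
$$-p\,\big(\cos u\,(1+2\sin^2u)\cos3t\ i+\sin u\,(1+2\cos^2u)\sin3t\ j\big)\,\bar p.$$
This vanishes exactly when $u=0$ and $\cos3t=0$.

For $u=0$ and fixed $t$, the points $\rho_t[x,y\bar p]$ form one $SO(3)$-orbit. It is a $2$-sphere, it is preserved by $\sigma$, and it determines and is determined by $t$ modulo $\pi$. So the zero set of $\Phi$ consists of three $2$-spheres, given by $t=\pi/6,\pi/2,5\pi/6$. At a zero with $p=1$, the derivatives of $z_0$ in $t$ and $u$ are nonzero multiples of $i$ and $j$. The image of the differential of $z_0$, taken along $\{\re x=0\}$, is invariant under the isotropy circle, which rotates about $i$. So this image is all of $\im\HH$. Therefore $\Phi$ is transverse to zero, and its zero set $S\subset Q$ consists of three copies of $\R P^2$.

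The map $\rho_{2\pi/3}$ permutes these copies cyclically. It is isotopic to the identity through maps which lift to $\la$, so it preserves the spin structures on $TQ$ and $4\la$. It changes $\Phi$ only by a constant rotation of the first two coordinates, and this rotation can be deformed to the identity. Hence the three copies of $\R P^2$ carry isomorphic $\mathrm{Pin}^-$ structures, and $[S]=\pm3$ in $\Z_8$. By Lemma \ref{l:pin}, $Q$ is not homeomorphic to $\R P^7$. The only free linear involution of $S^7$ is the antipodal map, so $\sigma$ is not topologically linear.
\end{proof}

\end{document}
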